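\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dk}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LAff}{\operatorname{LAff}_{\mathrm{b}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Opposite algebras and twisted tensor products]{A Short
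Construction of Simple Exact C*-Algebras with Prescribed K-Theory
Not Isomorphic to Their Opposites}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Phillips and Viola proved that there are uncountably many
possibilities for the $K_0$-group, the $K_1$-group, and the tracial
state space of a simple separable unital exact stably finite
C*-algebra which satisfies the Universal Coefficient Theorem and is
not isomorphic to its opposite. We give a short proof of their
theorem, with all of its regularity conclusions and without its
arithmetic hypothesis. The examples are tensor products of nuclear
C*-algebras with a single twisted infinite tensor product, which is
KK-equivalent to~$\C$. Anti-automorphisms are ruled out by an
elementary inequality for the trace of a product of three elements.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_Intro}

K-theory, traces, and the Cuntz semigroup cannot tell a C*-algebra
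from its opposite. Simple C*-algebras which are not isomorphic to
their opposites therefore mark a limit to classification by these
invariants. Connes~\cite{Connes1} found a $\mathrm{II}_1$ factor with
no anti-automorphism; see~\cite{Viola} for a detailed treatment.
Phillips~\cite{Ph} used it to obtain a simple separable C*-algebra
with the same property, and Phillips and Viola~\cite{PhV1} gave an
exact example.

In~\cite{PhV2}, Phillips and Viola showed that exact examples are
plentiful. Let $q$ be an odd prime such that $-1$ is not a square
mod~$q$. Theorems 6.3--6.6 there provide simple separable unital exact
stably finite C*-algebras which absorb the $q^\infty$ UHF algebra,
satisfy the Universal Coefficient Theorem, have a number of further
regularity properties, and are not isomorphic to their opposites. One
can prescribe $K_0$ to be that of any UHF algebra which absorbs the
$q^\infty$ UHF algebra, or $K_1$ to be $G \otimes \Z[\frac1q]$ for any
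countable abelian group~$G$, or the tracial state space to be any
metrizable Choquet simplex. Their proof, the only one we know of, is
based on a crossed product by~$\Z_q$. It computes the Connes invariant
of the associated factor from Connes's exact sequence and an explicit
model action on a UHF algebra, and then extracts an obstruction to
lifting by Takesaki duality. The Universal Coefficient Theorem is
obtained from the classification of Rokhlin actions and the continuous
Rokhlin property.

In this article we prove these theorems (see Theorem~\ref{T_Main})
with none of this machinery. Let $F$ be the reduced free product of
two copies of the algebra of continuous functions on the disk, graded
over $\Z_4$ by rotation. Let $D$ be generated by a sequence of copies
of~$F$, in which an element $x$ of degree $d$ and an element $y$ of
degree $e$ in a later copy satisfy $xy = i^{de} yx$. Since the disk is
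equivariantly contractible, $D$ is KK-equivalent to~$\C$. The tracial
weak closure of $D$ contains unitaries $u_1, u_2, \ldots$ with
$u_m u_n = i u_n u_m$ for $m < n$. An anti-automorphism would turn
them into unitaries with $-i$ in place of~$i$. We show that the
quotients of these new unitaries would have to be localized along the
sequence of copies of~$F$, and that localized quotients cannot produce
the phase~$-i$. The underlying reason is that $i^{d^2}$ is always $1$
or~$i$.

For every unital separable nuclear C*-algebra $E$ with a tracial
state, $E \otimes D$ then has the K-groups and traces of $E$ and is not
isomorphic to its opposite. In particular, no condition on $q$ is
needed, and Questions 7.2 and~7.3 of~\cite{PhV2} have positive
answers.

Several of the ideas have earlier sources. Detecting the asymmetry in
the tracial weak closure goes back to~\cite{Ph}. The use of reduced
free products with contractible factors, and the final step of
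tensoring with a nuclear algebra, come from~\cite{PhV1}
and~\cite{PhV2}. The phase we detect is a value of Jones's quadratic
form $\kappa$ on the Connes invariant (\cite{Jones}; see
also~\cite{CJP}), although we do not need the theory of either.
Popa~\cite{Popa} used spectral gap to compute the Connes invariant of
untwisted infinite tensor products of full factors, and
Chen~\cite{Chen} treated their crossed products by finite groups.
Finite products of free groups twisted by bicharacters are studied
in~\cite{CN}. Our commutation relations are those of
parafermions~\cite{FK}, and reading the phase from three quotients is
modelled on the hopping operator relation of Levin and Wen~\cite{LW}.
What we add is the algebra $D$ and the direct argument of
Section~\ref{Sec_Main}.

Section~\ref{Sec_Prelim} states the general results that we quote;
none of them concerns opposite algebras. In Section~\ref{Sec_Constr}
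we construct $D$ and determine its KK-class. Section~\ref{Sec_Main}
shows that its weak closure has no anti-automorphism. The examples are
assembled in Section~\ref{Sec_NotIsoOpp}, and Section~\ref{Sec_Probs}
has two questions.

Tensor products of C*-algebras are minimal, and UHF algebras are
infinite dimensional. We write $\Z_n$ for $\Z/n\Z$, $Z$ for the
Jiang-Su algebra, $R$ for the hyperfinite $\mathrm{II}_1$ factor, and
$\T(A)$ for the tracial state space of~$A$.

\section{Preliminaries}\label{Sec_Prelim}

An anti-automorphism of a C*-algebra is a linear bijection of the
algebra which preserves adjoints and reverses products. Having one is
the same as being isomorphic to the opposite algebra. If $\tau$ is a
tracial state, then $\pi_\tau$ is its Gelfand-Naimark-Segal
representation and $\|x\|_2 = \tau(x^*x)^{1/2}$. A bounded sequence
$(x_n)$ in a $\mathrm{II}_1$ factor $M$ is \emph{central} if
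$\|[x_n, y]\|_2 \to 0$ for all $y \in M$.

We use the standard facts that exactness passes to subalgebras, tensor
products, and increasing unions, that tensor products of simple
C*-algebras are simple, that KK-equivalences remain so after
tensoring with a separable C*-algebra, and that the Universal
Coefficient Theorem is invariant under KK-equivalence. We also use the
following results on free products and direct limits.

\begin{theorem}[\cite{Dykema}]\label{T_Exact}
The reduced free product of two unital exact C*-algebras with respect
to faithful states is exact.
\end{theorem}

\begin{theorem}[Theorem~A of~\cite{Ha}; see also~\cite{FG}]\label{T_Free}
Let $Q$ be a separable unital C*-algebra generated by subalgebras
$Q_1$ and $Q_2$ which contain a common subalgebra $Q_0$ with
$1 \in Q_0$. Let $\Ex \colon Q \to Q_0$ be a faithful conditional
expectation which vanishes on all alternating products of elements of
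$Q_1 \cap \ker \Ex$ and $Q_2 \cap \ker \Ex$. (Thus $Q$ is the reduced
amalgamated free product.) Then the canonical map to $Q$ from the full
amalgamated free product $Q_1 \star_{Q_0} Q_2$ is a KK-equivalence.
\end{theorem}

\begin{theorem}[Section~2.4 of~\cite{MN}]\label{T_Limit}
Let $A_0 \subseteq A_1 \subseteq \cdots$ be subalgebras of a separable
C*-algebra~$A$. Suppose there are completely positive contractions
$A \to A_n$ which converge pointwise in norm to~$\id_A$. Then for
every separable C*-algebra $B$ there is an exact sequence
\[
0 \to \varprojlim\nolimits^1 KK_{*+1}(A_n, B) \to KK_*(A, B)
  \to \varprojlim KK_*(A_n, B) \to 0.
\]
In particular, if all the inclusions $A_n \to A_{n+1}$ are
KK-equivalences, then so is $A_0 \to A$.
\end{theorem}

The last three results are used only in Section~\ref{Sec_NotIsoOpp},
to pass from one example to many and to read off their properties.

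\begin{theorem}\label{T_Factors}
\mbox{}
\begin{enumerate}
\item\label{I_McDuff} (\cite{McD})
If a $\mathrm{II}_1$ factor $M$ with separable predual has central
sequences $(x_n)$ and $(y_n)$ with
$\inf_n \|[x_n, y_n]\|_2 > 0$, then $M \cong R \vt M$.
\item\label{I_Connes} (\cite{Connes2})
If $\sigma$ is an extreme tracial state on a separable unital nuclear
C*-algebra~$E$, then $\pi_\sigma(E)''$ is isomorphic to a matrix
algebra or to~$R$.
\end{enumerate}
\end{theorem}

We write $W(A)$ for the Cuntz semigroup, $V(A)$ for the Murray-von
Neumann semigroup, and $\LAff(\Delta)_{++}$ for the bounded strictly
positive lower semicontinuous affine functions on~$\Delta$.

\begin{theorem}\label{T_Reg}
Let $A$ be a simple separable unital exact stably finite C*-algebra
with $Z \otimes A \cong A$.
\begin{enumerate}
\item\label{I_Comp} (Corollary~4.6 of~\cite{Ro})
The order on projections over $A$ is determined by traces: if $p$ and
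$p'$ are projections in matrix algebras over $A$ and
$\rho(p) < \rho(p')$ for all $\rho \in \T(A)$, then $p \precsim p'$.
\item (Theorem~6.7 of~\cite{Ro} and Proposition~1.2 of~\cite{BP})
$A$ has stable rank one, and hence real rank at most one.
\item\label{I_RR} (Theorem~7.2 of~\cite{Ro})
$A$ has real rank zero if and only if the image of $K_0(A)$ is
uniformly dense in the real continuous affine functions on~$\T(A)$.
\item\label{I_Cu} (Corollary~5.7 of~\cite{BPT})
$W(A) \cong V(A) \amalg \LAff(\T(A))_{++}$, with the addition and order
defined there.
\end{enumerate}
\end{theorem}

The following is a special case of Elliott's theorem on the range of
the invariant.

\begin{theorem}[\cite{Ell}]\label{T_Range}
Let $B$ be a UHF algebra, $G$ a countable abelian group, and $\Delta$
a nonempty metrizable Choquet simplex. There is a simple separable
unital nuclear C*-algebra~$E_0$, satisfying the Universal Coefficient
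Theorem, with $K_0(E_0) \cong K_0(B)$ as scaled ordered groups,
$K_1(E_0) \cong G$, and $\T(E_0) \cong \Delta$.
\end{theorem}

\section{The construction}\label{Sec_Constr}

We first describe the building block. All of the canonical tracial
states in this section and the next are denoted by~$\tau$.

\begin{notation}\label{N_F}
Let $\Dk$ be the closed unit disk with normalized area measure. Let
$F$ be the reduced free product of two copies $F_1$ and $F_2$ of
$C(\Dk)$, and regard $F$ as a subalgebra of
$N = \pi_\tau(F)'' = L^\infty(\Dk) \star L^\infty(\Dk)$.

The functions $\zeta \mapsto e^{2\pi i |\zeta|^2}$ and
$\zeta \mapsto \zeta/|\zeta|$ generate a group of unitaries,
isomorphic to $\Z^2$, which is an orthonormal basis of $L^2(\Dk)$. Its
two copies $\Gamma_1$ and $\Gamma_2$ in $N$ therefore generate a group
$\Gamma = \Gamma_1 \star \Gamma_2$ which is an orthonormal basis of
$L^2(N)$. Let $a \in \Gamma_1$ and $b \in \Gamma_2$ be the copies of
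the first function, and let $u \in \Gamma_1$ be the copy of the
second. Note that $a, b \in F$.

Applying $f(\zeta) \mapsto f(i\zeta)$ in both free factors gives a
trace preserving automorphism $\alpha$ of $N$ of order four, which
leaves $F$, $F_1$, and $F_2$ invariant. We say that $x$ is
\emph{homogeneous of degree} $d \in \Z_4$ if $\alpha(x) = i^d x$.
Every element of $N$, $F$, $F_1$, or $F_2$ is a sum of four
homogeneous elements of the same algebra. The elements of $\Gamma$ are
homogeneous, with $\deg(a) = \deg(b) = 0$ and $\deg(u) = 1$.
\end{notation}

The next lemma is a version of the averaging arguments of Murray and
von Neumann~\cite{MvN}, Powers~\cite{Powers}, and Avitzour~\cite{Av}.

\begin{lemma}\label{L_Avg}
Let $\mathcal{C}$ be the set of convex combinations of maps $\Ad(y)$
with $y$ in the group generated by $a$ and~$b$. Let $\ep > 0$.
\begin{enumerate}
\item\label{I_Avg2}
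There is $\Phi \in \mathcal{C}$ such that
$\|\Phi(x) - \tau(x)1\|_2 \leq \ep \|x\|_2$ for all $x \in N$.
\item\label{I_AvgNorm}
For every finite set $X \subseteq F$, there is $\Phi \in \mathcal{C}$
such that $\|\Phi(x) - \tau(x)1\| < \ep$ for all $x \in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r = 1, 2$, let $S_r \subseteq \Gamma$ be the set of reduced words
whose first letter is in~$\Gamma_r$, and let $P_r$ be the projection of
$L^2(N) = l^2(\Gamma)$ onto $l^2(S_r)$. Then $P_0 = 1 - P_1 - P_2$ is
the projection onto $\C 1$. For $m \geq 1$ set
\[
\Phi_a = \frac1m \sum_{k=1}^m \Ad(a^k)
\qquad \text{and} \qquad
\Phi_b = \frac1m \sum_{k=1}^m \Ad(b^k).
\]

For~(\ref{I_Avg2}), regard these maps as contractions on
$l^2(\Gamma)$. The sets $a^k S_2 a^{-k}$ are pairwise disjoint, as are
the sets $b^k S_1 b^{-k}$. So $\|\Phi_a P_2\|$ and $\|\Phi_b P_1\|$ are
at most $m^{-1/2}$. The map $\Phi_a \Phi_b^*$ is in~$\mathcal{C}$, and
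\[
\|\Phi_a \Phi_b^* - P_0\| = \|\Phi_a (P_1 + P_2) \Phi_b^*\|
 \leq \|P_1 \Phi_b^*\| + \|\Phi_a P_2\| \leq 2 m^{-1/2}.
\]

For~(\ref{I_AvgNorm}), let $F$ act on $l^2(\Gamma)$ by left
multiplication. A \emph{word} will mean an alternating product of
elements of trace zero in $F_1$ and~$F_2$. Let $Y$ be the closed span
of the words which begin and end in~$F_1$. If $x \in Y$, then
$(1 - P_1) x (1 - P_1) = 0$, so $x = P_1 x + (1 - P_1) x P_1$. The
projections $b^k P_1 b^{-k}$ are mutually orthogonal, whence
$\|\Phi_b(x)\| \leq 2 m^{-1/2} \|x\|$.

We claim that $\dist(a^n x a^{-n}, Y) \to 0$ for every $x \in F$ of
trace zero. It suffices to consider words. If $x \in F_1$, then
$a^n x a^{-n} = x \in Y$. Otherwise $x = f x' f'$, with
$f, f' \in F_1$ (possibly equal to~$1$) and $x'$ a word which begins
and ends in~$F_2$. Subtracting their traces from the outer factors of
$(a^n f)\, x'\, (f' a^{-n})$ gives an element of~$Y$. These traces
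tend to zero because the $a^n$ are orthonormal, and the claim follows.
So $\Phi = \Phi_b \circ \Ad(a^n)$ satisfies~(\ref{I_AvgNorm}) if first
$m$ and then $n$ are chosen large.
\end{proof}

\begin{definition}\label{D_Main}
Let $s, t \in M_4$ be shift and clock unitaries, with
$s^4 = t^4 = 1$ and $st = its$. For $j \geq 1$ set
\[
c_j = t^{\otimes (j-1)} \otimes s \otimes 1 \otimes 1 \otimes \cdots
 \in M_{4^\infty} \subseteq R.
\]
Then $c_j^4 = 1$, and $c_j c_k = i c_k c_j$ for $j < k$. Let
$N^{\vt \infty}$ be the tracial infinite tensor product, and let
$x^{(j)}$ be the copy of $x \in N$ in position~$j$. Define a trace
preserving unital homomorphism
$\iota_j \colon N \to N^{\vt \infty} \vt R$ by
\[
\iota_j(x) = x^{(j)} \otimes c_j^d
\qquad \text{for $x$ of degree $d$.}
\]
Let $D$ be the C*-algebra generated by all $\iota_j(F)$, and let $M$
be its weak closure, the von Neumann algebra generated by all
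$\iota_j(N)$.
\end{definition}

We fix some notation for~$M$. Subsets and intervals will be taken in
the positive integers, $S^{\mathrm{c}}$ is the complement of~$S$, and
$S < T$ means that every element of $S$ is less than every element
of~$T$. Let $M_S$ be the von Neumann algebra generated by the
$\iota_j(N)$ for $j \in S$. Let $\gamma$ be the restriction to $M$ of
$\alpha^{\otimes \infty} \otimes \id_R$, so that
$\gamma \circ \iota_j = \iota_j \circ \alpha$. Degrees in $M$ are taken
with respect to~$\gamma$. The relations among the $c_j$ give
\begin{equation}\label{Eq_Comm}
xy = i^{de} yx
\qquad \text{if $S < T$ and $x \in M_S$, $y \in M_T$ have degrees $d$, $e$.}
\end{equation}

We call $\iota_1(x_1) \iota_2(x_2) \cdots \iota_n(x_n)$ a
\emph{monomial} with entries $x_1, \ldots, x_n$. Its trace is
$\tau(x_1) \cdots \tau(x_n)$. By~(\ref{Eq_Comm}), the monomials with
entries in $F$ span a dense subalgebra of~$D$. Also, if $y$ is in the
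group generated by $a$ and~$b$, then $\Ad(\iota_j(y))$ acts on a
monomial by replacing $x_j$ with $y x_j y^*$. Hence each
$\Phi \in \mathcal{C}$ gives a convex combination $\Phi^{(j)}$ of
inner automorphisms, which replaces $x_j$ with $\Phi(x_j)$.

For $g$ in the group $\Lambda = \bigoplus_{j \geq 1} \Gamma$, set
$w_g = \iota_1(g_1) \iota_2(g_2) \cdots$. These unitaries form an
orthonormal basis of $L^2(M)$, and $w_g w_h$ is a scalar multiple
of~$w_{gh}$. For each subgroup $H \subseteq \Lambda$, the orthogonal
projection onto the closed span of $\{ w_g \colon g \in H \}$ therefore
restricts to a trace preserving conditional expectation on~$M$. These
expectations commute, and the product of two of them corresponds to
the intersection of the subgroups. Among them are the expectation
$\Ex_S$ onto $M_S$, which acts on a monomial by replacing $x_j$ with
$\tau(x_j)1$ for $j \notin S$, and the expectation
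$\Ex^0 = \frac14 \sum_{k=0}^3 \gamma^k$ onto the elements of degree
zero.

\begin{proposition}\label{P_D}
The algebra $D$ is simple, separable, unital, and exact, and $\tau$ is
its only tracial state. For all $x \in D$, the element $\tau(x)1$ is
in the norm closed convex hull of the unitary conjugates of~$x$.
Moreover, $M \cong \pi_\tau(D)''$ is a $\mathrm{II}_1$ factor.
\end{proposition}

\begin{proof}
Since $D \subseteq F^{\otimes \infty} \otimes M_{4^\infty}$, it is
separable, and it is exact by Theorem~\ref{T_Exact}. Let $x$ be a
finite sum of monomials of length $n$ with entries in~$F$. Choose
$\Phi$ by Lemma~\ref{L_Avg}(\ref{I_AvgNorm}) for the set of all these
entries and a small~$\ep$. Then $\Phi^{(1)} \cdots \Phi^{(n)}(x)$ is as
close as we wish to $\tau(x)1$. The second statement follows by
density. It implies uniqueness of the tracial state, and, as $\tau$ is
faithful, simplicity. Since $D$ is weakly dense in $M$ and $\tau$ is
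faithful and normal on~$M$, we have $M \cong \pi_\tau(D)''$. This is a
factor by uniqueness of the trace, and it is infinite dimensional.
\end{proof}

\begin{proposition}\label{P_KK}
The unital inclusion $\C \to D$ is a KK-equivalence.
\end{proposition}

\begin{proof}
Let $D_n$ be the C*-algebra generated by
$\iota_1(F), \ldots, \iota_n(F)$, with $D_0 = \C$. The expectations
$\Ex_{[1,n]}$ map $D$ onto $D_n$ and converge pointwise in norm to
$\id_D$. By Theorem~\ref{T_Limit}, it suffices to show that
$D_n \to D_{n+1}$ is a KK-equivalence.

For $r = 1, 2$, let $Q_r$ be the closed span of
$D_n \iota_{n+1}(F_r)$. By~(\ref{Eq_Comm}) these are C*-algebras, and
together they generate~$D_{n+1}$. The faithful expectation
$\Ex = \Ex_{[1,n]} \colon D_{n+1} \to D_n$ is given by
$\Ex(y\, \iota_{n+1}(x)) = \tau(x) y$ for $y \in D_n$ and $x \in F$.
So $Q_r \cap \ker \Ex$ is the closed span of the elements
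$y\, \iota_{n+1}(f)$ with $y \in D_n$ and $f \in F_r$ homogeneous and
$\tau(f) = 0$. An alternating product of such elements is a scalar
multiple of $y_1 \cdots y_l\, \iota_{n+1}(f_1 \cdots f_l)$, which is in
$\ker \Ex$ because $F_1$ and $F_2$ are free. By Theorem~\ref{T_Free},
the map $Q_1 \star_{D_n} Q_2 \to D_{n+1}$ is a KK-equivalence.

For $\lambda \in [0,1]$, the endomorphism
$h_\lambda(f)(\zeta) = f(\lambda \zeta)$ of $C(\Dk)$ preserves degrees.
So the endomorphism $\id \otimes h_\lambda \otimes \id$ of
$F^{\otimes n} \otimes F_r \otimes M_{4^\infty}$ restricts to an
endomorphism of~$Q_r$, given by
$y\, \iota_{n+1}(f) \mapsto y\, \iota_{n+1}(h_\lambda(f))$. These
endomorphisms fix $D_n$ pointwise. By the universal property they
combine to a homotopy from a retraction of $Q_1 \star_{D_n} Q_2$ onto
$D_n$, at $\lambda = 0$, to the identity map, at $\lambda = 1$. Thus
$D_n \to Q_1 \star_{D_n} Q_2$ is a homotopy equivalence.
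\end{proof}

\section{The main step}\label{Sec_Main}

We now show that $M$ has no anti-automorphism. Set $u_n = \iota_n(u)$.
By~(\ref{Eq_Comm}), $u_m u_n = i u_n u_m$ for $m < n$. The same
relation gives $u_n^* x u_n = \gamma(x)$ for $x \in M_{[1,n)}$, so
\begin{equation}\label{Eq_AppInn}
\lim_{n \to \infty} \| u_n^* x u_n - \gamma(x) \|_2 = 0
\qquad \text{for all $x \in M$.}
\end{equation}

\begin{lemma}\label{L_Gap}
Let $S$ be finite, let $(x_n)$ be a bounded sequence in~$M$, and let
$\ep \geq 0$. Suppose that $\limsup_n \|[x_n, y]\|_2 \leq \ep$ for
every unitary $y \in M_S$ of degree zero. Then
$\limsup_n \| x_n - \Ex_{S^{\mathrm{c}}}(x_n) \|_2 \leq \ep$.
\end{lemma}

\begin{proof}
Let $\Phi \in \mathcal{C}$ and set $\Psi = \prod_{j \in S} \Phi^{(j)}$.
This is a convex combination of maps $\Ad(y)$ with $y$ as in the
statement, so $\limsup_n \| x_n - \Psi(x_n) \|_2 \leq \ep$. The basis
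$(w_g)$ identifies $L^2(M)$ with $\bigotimes_j l^2(\Gamma)$. Then
$\Psi$ acts as $\Phi$ on each tensor factor indexed by~$S$, while
$\Ex_{S^{\mathrm{c}}}$ acts there as the projection onto~$\C 1$; both
act as the identity on the other factors. By
Lemma~\ref{L_Avg}(\ref{I_Avg2}), we can make $\Psi$ as close as we wish
to $\Ex_{S^{\mathrm{c}}}$ in the operator norm on $L^2(M)$.
\end{proof}

\begin{lemma}\label{L_Central}
Let $(x_n)$ be a central sequence in~$M$, and let $k \geq 1$. Then
\[
\| \gamma(x_n) - x_n \|_2 \to 0
\qquad \text{and} \qquad
\| x_n - \Ex^0 \Ex_{(k,\infty)}(x_n) \|_2 \to 0.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{L_Gap} with $\ep = 0$ gives
$\| x_n - \Ex_{(k,\infty)}(x_n) \|_2 \to 0$. By~(\ref{Eq_Comm}),
$\gamma$ agrees with $\Ad(u_1)$ on $M_{(k,\infty)}$. Hence
$\| \gamma(x_n) - u_1 x_n u_1^* \|_2 \to 0$, and centrality gives the
first statement. It follows that $\| x_n - \Ex^0(x_n) \|_2 \to 0$,
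which gives the second.
\end{proof}

We will use the following computation twice. Suppose $s_1, s_2, s_3$
are unitaries and $\mu$ is a scalar such that $s_j s_k = \mu s_k s_j$
for $j < k$. Set
\begin{equation}\label{Eq_xyz}
x = s_1^* s_2, \qquad y = s_2^* s_3, \qquad z = s_3^* s_1.
\end{equation}
Then $s_3$ commutes with~$x$, so
\begin{equation}\label{Eq_Phase}
xyz = 1
\qquad \text{and} \qquad
yxz = s_2^* s_1^* s_2 s_1 = \overline{\mu}.
\end{equation}
The next inequality is the one place where $i$ and $-i$ behave
differently.

\begin{lemma}\label{L_Triangle}
Let $I < J < K$ be nonempty finite sets. Let $x \in M_{I \cup J}$,
$y \in M_{J \cup K}$, and $z \in M_{I \cup K}$ be contractions of
degree zero. Then
\[
| \tau(yxz) + i\, \tau(xyz) | \leq \sqrt{2}.
\]
\end{lemma}

\begin{proof}
Let $\Ex$ be the conditional expectation associated with the subgroup
of all $g \in \Lambda$ for which $\sum_{j \in I} \deg(g_j)$ is even.
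Since $\Ex(x)$ is a contraction, it is enough to prove that
\begin{equation}\label{Eq_Identity}
\tau(yxz) + i\, \tau(xyz) = (1 + i)\, \tau(\Ex(x) y z).
\end{equation}
Both sides are linear and $\|\cdot\|_2$-continuous in each variable.
So we may take $x$, $y$, $z$ to be basis elements $w_f$, $w_g$, $w_h$
of degree zero, with $f$, $g$, $h$ supported in $I \cup J$,
$J \cup K$, $I \cup K$ respectively.

In each position at most two of $f$, $g$, $h$ are nontrivial.
Therefore $fgh = 1$ if and only if $gfh = 1$. If these equations fail,
all three traces in~(\ref{Eq_Identity}) are zero. If they hold, let
$s_1$, $s_2$, $s_3$ be the basis elements given by the restrictions
$h|_I$, $f|_J$, $g|_K$. After multiplying $x$, $y$, $z$ by scalars, we
have~(\ref{Eq_xyz}). As $x$ and $y$ have degree zero, $s_1$, $s_2$,
$s_3$ have a common degree~$d$. By~(\ref{Eq_Comm}), we can
apply~(\ref{Eq_Phase}) with $\mu = i^{d^2}$. If $d$ is even, then
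$\mu = 1$ and $\Ex(x) = x$, so both sides of~(\ref{Eq_Identity}) are
$1 + i$. If $d$ is odd, then $\mu = i$ and $\Ex(x) = 0$, so both sides
are zero.
\end{proof}

\begin{proposition}\label{P_NoAnti}
The factor $M$ has no anti-automorphism.
\end{proposition}

\begin{proof}
Suppose $\theta$ is one. It preserves~$\tau$, so $\theta$ and
$\theta^{-1}$ preserve $\|\cdot\|_2$ and central sequences. Set
$v_n = \theta(u_n)$ and
$\varphi = \theta \circ \gamma \circ \theta^{-1}$. Then
\begin{equation}\label{Eq_vComm}
v_m v_n = -i\, v_n v_m \qquad \text{for $m < n$,}
\end{equation}
and, by~(\ref{Eq_AppInn}),
\begin{equation}\label{Eq_vLim}
\lim_{n \to \infty} \| v_n x v_n^* - \varphi(x) \|_2 = 0
\qquad \text{for all $x \in M$.}
\end{equation}
Set $\ep = 1/100$.

We claim that there is $k \geq 1$ such that
$\| \varphi(y) - y \|_2 < \ep$ for all unitaries $y \in M_{(k,\infty)}$
of degree zero. If not, choose a counterexample $y_k$ for each~$k$.
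Since $y_k$ commutes with $M_{[1,k]}$, the sequence $(y_k)$ is central.
Lemma~\ref{L_Central}, applied to $(\theta^{-1}(y_k))$, now gives
$\| \varphi(y_k) - y_k \|_2 \to 0$, which is absurd.

Fix such a~$k$. For $y$ as in the claim, (\ref{Eq_vLim}) gives
$\lim_n \|[v_n, y]\|_2 < \ep$. So Lemma~\ref{L_Gap}, with
$S = (k, l]$, shows that
\begin{equation}\label{Eq_Escape}
\limsup_{n \to \infty}
 \| v_n - \Ex_{[1,k] \cup (l,\infty)}(v_n) \|_2 \leq \ep
\qquad \text{for every $l \geq k$.}
\end{equation}
Next, for $x \in M$, by~(\ref{Eq_vLim}) we have
\[
\|[v_m^* v_n, x]\|_2 = \| v_n x v_n^* - v_m x v_m^* \|_2 \to 0
\qquad \text{as $m, n \to \infty$.}
\]
Thus $(v_{m_j}^* v_{n_j})_j$ is central whenever
$m_j, n_j \to \infty$. By Lemma~\ref{L_Central}, there is $n_0$ such
that
\begin{equation}\label{Eq_Tail}
\| v_m^* v_n - \Ex^0 \Ex_{(k,\infty)}(v_m^* v_n) \|_2 < \ep
\qquad \text{for all $m, n \geq n_0$.}
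\end{equation}

Set $l_0 = k$. For $r = 1, 2, 3$ in turn, use~(\ref{Eq_Escape}) to
choose $n_r > n_{r-1}$ such that $s_r = v_{n_r}$ is at
$\|\cdot\|_2$-distance less than $2\ep$ from
$M_{[1,k] \cup (l_{r-1},\infty)}$. Then choose $l_r > l_{r-1}$ so
large that, with $I_r = (l_{r-1}, l_r]$, we still have
\[
\| s_r - \Ex_{[1,k] \cup I_r}(s_r) \|_2 < 2\ep.
\]
For $p, r \in \{1, 2, 3\}$, the product $s_p^* s_r$ is then within
$4\ep$ of $M_{[1,k] \cup I_p \cup I_r}$. Since
$\Ex_{(k,\infty)} \Ex_{[1,k] \cup I_p \cup I_r} = \Ex_{I_p \cup I_r}$,
it follows from~(\ref{Eq_Tail}) that
\begin{equation}\label{Eq_Local}
\| s_p^* s_r - \Ex^0 \Ex_{I_p \cup I_r}(s_p^* s_r) \|_2 < 5\ep.
\end{equation}

Define $x$, $y$, $z$ by~(\ref{Eq_xyz}). By (\ref{Eq_vComm})
and~(\ref{Eq_Phase}), we have $xyz = 1$ and $yxz = i$, so
\[
| \tau(yxz) + i\, \tau(xyz) | = 2.
\]
On the other hand, by~(\ref{Eq_Local}), each of $x$, $y$, $z$ is within
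$5\ep$ of a contraction as in Lemma~\ref{L_Triangle}, for the sets
$I_1 < I_2 < I_3$. Replacing $x$, $y$, $z$ with these contractions
changes each of the two traces by less than $15\ep$. Therefore
$2 < \sqrt{2} + 30\ep$, a contradiction.
\end{proof}

\section{C*-algebras not isomorphic to their opposite
algebras}\label{Sec_NotIsoOpp}

It remains to tensor $D$ with nuclear algebras. The argument for the
next proposition follows that for Proposition~6.2 of~\cite{PhV2}.

\begin{proposition}\label{P_Tensor}
Let $E$ be a separable unital nuclear C*-algebra with a tracial state,
and set $A = E \otimes D$. Then $e \mapsto e \otimes 1$ is a
KK-equivalence from $E$ to~$A$, and $\sigma \mapsto \sigma \otimes \tau$
is an affine homeomorphism from $\T(E)$ to $\T(A)$. The algebra $A$ is
exact and is not isomorphic to its opposite.
\end{proposition}

\begin{proof}
Exactness and the KK-equivalence follow from Propositions \ref{P_D}
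and~\ref{P_KK}. If $\rho \in \T(A)$, then averaging over unitaries in
$1 \otimes D$, using Proposition~\ref{P_D}, gives
$\rho(e \otimes x) = \rho(e \otimes 1) \tau(x)$. This proves the
statement on traces.

The sequences $(\iota_n(a))$ and $(\iota_n(b))$ in $M$ are central,
and $\|[\iota_n(a), \iota_n(b)]\|_2 = \sqrt{2}$. So $M \cong R \vt M$
by Theorem~\ref{T_Factors}(\ref{I_McDuff}). If
$\rho = \sigma \otimes \tau$ is an extreme tracial state on~$A$, then
$\sigma$ is extreme, and Theorem~\ref{T_Factors}(\ref{I_Connes}) gives
\[
\pi_\rho(A)'' \cong \pi_\sigma(E)'' \vt M
 \cong \pi_\sigma(E)'' \vt R \vt M \cong R \vt M \cong M.
\]
Suppose $\psi$ is an anti-automorphism of~$A$, and choose an extreme
tracial state~$\rho$. Then $\rho \circ \psi$ is also an extreme tracial
state. Being isometric for the corresponding $2$-norms and for the
operator norm, $\psi$ extends to an anti-isomorphism from
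$\pi_{\rho \circ \psi}(A)''$ to $\pi_\rho(A)''$. Both algebras are
isomorphic to~$M$, contradicting Proposition~\ref{P_NoAnti}.
\end{proof}

\begin{theorem}\label{T_General}
Let $E$ be a simple separable unital nuclear C*-algebra which has a
tracial state and absorbs~$Z$. Then $A = E \otimes D$ is a simple
separable unital exact stably finite C*-algebra which is not
isomorphic to its opposite. It absorbs~$Z$, it has stable rank one, and
the order on projections over it is determined by traces. Moreover:
\begin{enumerate}
\item\label{I_Ell}
$A$ and $E$ have the same Elliott invariant (scaled ordered $K_0$,
$K_1$, tracial states, and the pairing of $K_0$ with tracial states).
\item
$W(A) \cong K_0(E)_+ \amalg \LAff(\T(E))_{++}$.
\item
$A$ and $E$ have the same real rank, which is zero or one.
\item
If $E$ satisfies the Universal Coefficient Theorem, so does~$A$.
\end{enumerate}
\end{theorem}

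\begin{proof}
The algebra $A$ is simple and absorbs~$Z$, because $E$ and $D$ are
simple and $E$ absorbs~$Z$. By Proposition~\ref{P_Tensor}, $A$ is
exact, is not isomorphic to its opposite, and is KK-equivalent to~$E$;
this gives~(4). Both $E$ and $A$ are simple and have tracial states,
so they are stably finite and Theorem~\ref{T_Reg} applies to both.

By Proposition~\ref{P_Tensor}, the inclusion $E \to A$ induces
isomorphisms on $K_0$, $K_1$, and tracial states. These respect the
class of the unit and the pairing. By
Theorem~\ref{T_Reg}(\ref{I_Comp}), in either algebra a nonzero element
of $K_0$ is positive exactly when all tracial states are strictly
positive on it. This proves~(\ref{I_Ell}). Stable rank one gives
$V(A) = K_0(A)_+$. The remaining statements now follow from
Theorem~\ref{T_Reg}.
\end{proof}

The following theorem contains Theorems 6.3--6.6 of~\cite{PhV2}. The
simplex is necessarily metrizable, since the algebra is separable.

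\begin{theorem}\label{T_Main}
Let $q \geq 2$ be an integer, and let $B$ be a UHF algebra with
$B \otimes M_{q^\infty} \cong B$. Let $G$ be a countable abelian group,
and let $\Delta$ be a nonempty metrizable Choquet simplex. Then there
is a simple separable unital exact C*-algebra~$A$, not isomorphic to
its opposite, with the following properties:
\begin{enumerate}
\item
$K_0(A) \cong K_0(B)$ as scaled ordered groups.
\item
$K_1(A) \cong G \otimes_{\Z} \Z[\frac1q]$.
\item
$\T(A) \cong \Delta$.
\item
$W(A) \cong K_0(B)_+ \amalg \LAff(\Delta)_{++}$, the second part being
$(0, \infty)$ if $\Delta$ is a point.
\item
$A$ has real rank zero if $\Delta$ is a point, and real rank one
otherwise.
\item
$A$ satisfies the Universal Coefficient Theorem.
\item
$A$ is stably finite and approximately divisible, has stable rank one,
and absorbs $M_{q^\infty}$ and~$Z$. The order on projections over $A$
is determined by traces.
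\end{enumerate}
\end{theorem}

\begin{proof}
Take $E_0$ from Theorem~\ref{T_Range}, and set
$E = E_0 \otimes M_{q^\infty}$ and $A = E \otimes D$. The algebra $E$
is simple and nuclear and satisfies the Universal Coefficient Theorem.
It absorbs $Z$ because UHF algebras do (Corollary~6.3 of~\cite{JS}).
We have $\T(E) \cong \Delta$ and
$K_*(E) \cong K_*(E_0) \otimes \Z[\frac1q]$.

Identify $K_0(B)$ with a subgroup of $\Q$ by sending $[1]$ to~$1$.
This subgroup is divisible by~$q$, so $K_0(E) \cong K_0(B)$, preserving
the unit. Every tracial state on $E$ induces on $K_0(E)$ the inclusion
into~$\R$, this being the only homomorphism to $\R$ which sends $1$
to~$1$. So the isomorphism preserves order, by
Theorem~\ref{T_Reg}(\ref{I_Comp}). Also, the image of $K_0(E)$ in the
affine functions on $\Delta$ is a dense subgroup of the constants. By
Theorem~\ref{T_Reg}(\ref{I_RR}), $E$ has real rank zero exactly when
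$\Delta$ is a point.

Since $M_{q^\infty}$ is a tensor factor of~$A$, the algebra $A$ absorbs
$M_{q^\infty}$ and contains approximately central unital copies
of~$M_q$. So it is approximately divisible. Everything else follows
from Theorem~\ref{T_General}.
\end{proof}

\begin{remark}\label{R_Uncountable}
Fix~$q$. Varying any one of $B$, $G$, and $\Delta$ in
Theorem~\ref{T_Main} gives uncountably many mutually nonisomorphic
algebras. For $B$, vary the set of primes in the supernatural number.
For $G$, take direct sums of the groups $\Z_p$ over sets of primes not
dividing~$q$. For $\Delta$, take the probability measures on mutually
nonhomeomorphic compact metric spaces.
\end{remark}

\begin{remark}\label{R_Questions}
Theorem~\ref{T_Main} with $B = M_{q^\infty}$ and $G = 0$ answers
Question~7.2 of~\cite{PhV2}, on primes $q$ for which $-1$ is a square
mod~$q$. Question~7.3 there asks for an example with $K_0 = \Z$,
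generated by the unit, and $K_1 = 0$. Both $D$ and $Z \otimes D$ are
such examples. For an arbitrary UHF algebra~$B$, Theorem~\ref{T_General}
shows that $B \otimes D$ is an example with the K-theory of~$B$, real
rank zero, and a unique tracial state; it is also approximately
divisible. Compare Question~8.1 of~\cite{PhV1}.
\end{remark}

\section{Open questions}\label{Sec_Probs}

Our argument needs a tracial state, and Lemma~\ref{L_Gap} depends on
nonamenability. It therefore does not settle Questions 7.4 and~7.5
of~\cite{PhV2}, which ask for purely infinite and for nuclear
examples. There is a natural candidate for the first of these.

\begin{question}
Is $\mathcal{O}_\infty \otimes D$ isomorphic to its opposite?
\end{question}

We made $D$ absorb the Jiang-Su algebra by tensoring, and we do not
know whether this was necessary.

\begin{question}
Is $Z \otimes D \cong D$?
\end{question}

\end{document}
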